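# Lifting obstructions beyond spheres: complete formulas, and the classes realized by Lie groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $Z=\tilde Z/\Gamma$ be a $K(\Gamma,1)$-group in the sense of [NWW], for example $\mathbb T=\mathbb R/\mathbb Z$. Let $Z\to\hat K\to K$ be a locally trivial central extension, and let $P\to X$ be a principal $K$-bundle over a connected, paracompact, locally contractible space. Write
$$\delta(P)\in\check H^2(X,\underline Z)\cong H^3(X;\Gamma)$$
for the obstruction to lifting $P$ to $\hat K$. Write $\partial^P_n:\pi_nX\to\pi_{n-1}K$ and $\partial_2^{\hat K}:\pi_2K\to\Gamma$ for the connecting maps.

### Known results

**Computing the class.** Neeb, Wagemann and Wockel [NWW, Theorem 1.1(a)] prove that, for connected locally contractible $K$,
$$\delta(P)|_{\pi_3X}=\partial_2^{\hat K}\circ\partial_3^P.\tag{1}$$
This determines $\delta(P)$ when $X$ is 2-connected. They also treat connected $K$ with $\partial_2^{\hat K}=0$, by means of flat extensions [NWW, 7.12, 7.16, 7.17]. They name the identification of classes invisible to (1), over simply connected bases, as their main open point (Problem 8.2).

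For $Z=\mathbb T$ and simply connected $K$, the class is the transgression of the Chern class of $\hat K\to K$ [CCM]. In the smooth setting there are formulas using connections [Go]. Discrete kernels, the subject of [NWW, Theorem 1.1(b)], are studied further in [JJS] and are not considered here.

**Which classes occur.** Let $\mathcal L(X)\subset H^3(X;\mathbb Z)$ be the set of all $\delta(P)$ with $Z=\mathbb T$ and $K$ a finite-dimensional Lie group, possibly with infinitely many components. It is a subgroup by [NWW, Lemma 7.5]. Since $\pi_2K=0$, its elements vanish on $\pi_3X$ by (1). The following was also known.

- $\mathcal L(X)$ contains all torsion classes if $X$ is a finite complex (Serre; see [Gr, Théorème 1.6]).
- It contains the cup products of integral classes of degrees 1 and 2 [Br, §4.1].
- The obstruction is torsion if $K$ is connected [BU]; see also [MS]. Biswas and Upmeier prove this in response to Neeb's question of which obstruction classes occur.
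- Roberts [Ro] allows disconnected $K$. He proves that the obstruction is torsion if, for some finite cover $X'$, every homomorphism $\pi_1X'\to\pi_0K$ factors through a group $G$ for which $H_3(G)$, $\operatorname{Ext}(H_2G,\mathbb Z)$ and $H_1(G;L)$, for all $G$-lattices $L$, are torsion.

### New results

The first theorem computes the whole class, with no hypothesis on $K$, on $\partial_2^{\hat K}$, or on the homotopy groups of $X$.

**Theorem A.** *Let $K$ be any topological group. The bundle $P$ gives cochains $\rho,a,b$ of degrees $1,2,3$ with values in $\pi_0K,\pi_1K,\pi_2K$, independent of $\hat K$. The extension gives a $\Gamma$-valued winding function $W$, independent of $P$. These are constructed explicitly in §3, and $\delta(P)$ is represented by the cocycle*
$$c=\partial_2^{\hat K}\circ b+W(\rho,a).\tag{2}$$
*Its image under $\mu:\Gamma\to\pi_1\hat K$ is*
$$\mu(c)=\rho^*\hat\kappa+d\hat a,\tag{3}$$
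*where $\hat a$ lifts $a$ to $\pi_1\hat K$ and $\hat\kappa$ is Taylor's 3-cocycle of $\hat K$. If $\partial_2^{\hat K}=0$, then $\mu$ is injective and (3) alone determines $\delta(P)$.*

Under the hypotheses of [NWW] the answer can be written with characteristic classes. For connected $K$, let $Q$ be the quotient of $H_2(K)$ by the Pontryagin products $H_1(K)\cdot H_1(K)$. It is a quotient of $\pi_2K$. Write $\beta_e$ for the Bockstein of an extension $e$ of coefficient groups.

**Theorem B.** *Let $K$ be connected and locally contractible. Fix a map $m:Y_0\to K$ from a connected 2-complex with $H_2Y_0=0$ that induces an isomorphism on $H_1$. There are characteristic classes $w_2(P)\in H^2(X;\pi_1K)$ and $w_3(P)\in H^3(X;Q)$, given on spheres by $\partial_2^P$ and $\partial_3^P$, with the following property. For every $\hat K$, the map $\partial_2^{\hat K}$ factors through a map $\bar\partial:Q\to\Gamma$, and*
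$$\delta(P)=\bar\partial_*w_3(P)+\beta_e\,w_2(P),\qquad e=m^*\mathrm{Ch}(\hat K)\in H^2(Y_0;\Gamma)\cong\operatorname{Ext}(\pi_1K,\Gamma).$$
*If $\partial_2^{\hat K}=0$, then $e=[\pi_1\hat K]$.*

Evaluating on $S^3$ recovers (1). We also answer both parts of [NWW, Problem 8.2] in Corollary 4.1.

Theorems A and B use only standard homotopy theory. The deeper result combines (3) with a structure theorem for disconnected Lie groups (Theorem 5.1). It replaces the necessary condition from (1) by a necessary and sufficient one.

Below, a *representation* is always real and finite-dimensional. A *twisted product* is a class $u\cup v\in H^3(X;\mathbb R)$ with $u\in H^1(X;V^*)$ and $v\in H^2(X;V)$, for a representation $V$ of $\pi_1X$.

**Theorem C.** *Let $c\in H^3(X;\mathbb Z)$, with real image $c_{\mathbb R}$.*

*(a) If $c\in\mathcal L(X)$, then $c_{\mathbb R}$ is a twisted product.*

*(b) If $X$ is a finite complex with $\pi_2X=0$, the converse holds.*

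*(c) Let $X$ be any finite complex. Then $c\in\mathcal L(X)$ if and only if there are a finite connected cover $p:X'\to X$, a representation $E$ of $\pi_1X'$ with a fixed vector $\ell\ne0$, and a class $\nu\in H^2(X';E/\mathbb Z\ell)$ such that*

- *$p^*c-\beta\nu$ is torsion, where $\beta$ is the Bockstein of $\mathbb Z\ell\to E\to E/\mathbb Z\ell$, and*
- *the period group $\nu(\pi_2X')\subset E/\mathbb Z\ell$ is discrete and torsion-free.*

**Corollary D.**

*(a) Let $X$ be a finite complex with $H^1(\pi_1X;V)=0$ for all representations $V$. Then $\mathcal L(X)$ is the torsion subgroup. This applies to $X=\Delta\backslash SL_3(\mathbb C)/SU(3)$ for a torsion-free cocompact lattice $\Delta$, although $\pi_3X=0$ and $H^3(X;\mathbb R)\ne0$.*

*(b) For a closed orientable 3-manifold $X$, we have $\mathcal L(X)=H^3(X;\mathbb Z)$ if $\pi_1X$ is infinite, and $\mathcal L(X)=0$ otherwise.*

In the example in (a), formula (1) gives no restriction. Roberts's theorem does not apply to it when $\pi_0K=\Delta$, because $H_3(\Delta)$ is not torsion.

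## 2. Conventions

The class $\delta$ is natural in $X$ and $K$, and additive under Baer sums [NWW, Lemmas 2.1, 2.2]. Pulling back along a weak equivalence, we assume that $X$ is a simplicial complex with ordered vertices.

We use the cover by open stars $U_i$. Its nonempty intersections are contractible and paracompact. Čech cochains with discrete coefficients are then simplicial cochains.

Local sections of $P$ satisfy $\sigma_j=\sigma_ig_{ij}$. Choose lifts $\hat g_{ij}$ to $\hat K$, and lift
$$z_{ijk}=\hat g_{ij}\hat g_{jk}\hat g_{ik}^{-1}$$
to $t_{ijk}:U_{ijk}\to\tilde Z$. By definition, $\delta(P)=[dt]$.

If a local system has transition cocycle $\rho$, the first term of the coboundary is twisted. For example,
$$(da)_{ijkl}=\rho_{ij}a_{jkl}-a_{ikl}+a_{ijl}-a_{ijk}.$$
For a group 2-cochain $f$ we put $(\rho^*f)_{ijk}=f(\rho_{ij},\rho_{jk})$, and similarly in other degrees.

Paths in a group are multiplied pointwise. In the identification $\pi_1(\Omega K)=\pi_2K$, the homotopy parameter is the first coordinate.

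## 3. Proof of Theorem A

### Choices depending only on $K$

Let $\Pi=\pi_0K$ be the group of path components, and let $A=\pi_1K$. Choose

- a point $s(x)$ in each $x\in\Pi$;
- paths $F(x,y)$ from $1$ to $s(x)s(y)s(xy)^{-1}$;
- a loop $\lambda(a)$ in each class $a\in A$.

Taylor's cocycle [Ta] is
$$\kappa(x,y,w)=\big[s(x)F(y,w)s(x)^{-1}\,F(x,yw)\,F(xy,w)^{-1}F(x,y)^{-1}\big]\in A.\tag{4}$$
Its class in $H^3(\Pi;A)$ is independent of the choices and natural in $K$.

Put $\lambda(a;x,y)=\lambda(a)F(x,y)$. For $\tau=(x,y,w;a_0,a_1,a_2,a_3)\in\Pi^3\times A^4$, define the loop
$$\Lambda(\tau)=s(x)\lambda(a_0;y,w)s(x)^{-1}\,\lambda(a_2;x,yw)\,\lambda(a_1;xy,w)^{-1}\,\lambda(a_3;x,y)^{-1}.$$
Classes of loops are central in the group of homotopy classes of paths starting at $1$. Hence
$$[\Lambda(\tau)]=\kappa(x,y,w)+xa_0-a_1+a_2-a_3.\tag{5}$$
Whenever this vanishes, choose a path $D(\tau)$ in $\Omega K$ from $\Lambda(\tau)$ to $1$.

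### The data of the extension

Since $Z$ is path connected, $\pi_0\hat K=\Pi$, and $s,F,\lambda$ have lifts $\hat s,\hat F,\hat\lambda$ with the corresponding endpoint conditions. These define $\hat\kappa$ and $\hat\Lambda(\tau)$ by the same formulas.

Lift $D(\tau)$ to a path in $\Omega\hat K$ starting at $\hat\Lambda(\tau)$. It ends at a loop in $Z$. Let $W(\tau)\in\Gamma$ be the class of that loop.

### The data of the bundle

Filling in transition functions by paths and discs is a technique of Brylinski and McLaughlin [BM].

Let $\rho_{ij}\in\Pi$ be the component containing the values of $g_{ij}$. Choose paths $\gamma_{ij}$ from $g_{ij}$ to $s(\rho_{ij})$, depending continuously on the point of $U_{ij}$. Then
$$n_{ijk}=\gamma_{ij}\gamma_{jk}\gamma_{ik}^{-1}$$
has the same endpoints as $F(\rho_{ij},\rho_{jk})$.

Since $U_{ijk}$ is contractible, there is a unique $a_{ijk}\in A$ for which $n_{ijk}$ is homotopic to $\lambda(a_{ijk};\rho_{ij},\rho_{jk})$ with fixed endpoints. Choose such a homotopy $h^r_{ijk}$, continuous over $U_{ijk}$, with
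$$h^0_{ijk}=\lambda(a_{ijk};\rho_{ij},\rho_{jk}),\qquad h^1_{ijk}=n_{ijk}.$$

Put $\gamma^r(q)=\gamma(1-r+rq)$. At a point of $U_{ijkl}$, consider the path of loops
$$D^r_{ijkl}=\gamma^r_{ij}h^r_{jkl}(\gamma^r_{ij})^{-1}\,h^r_{ijl}\,(h^r_{ikl})^{-1}(h^r_{ijk})^{-1}.\tag{6}$$
At $r=1$ all factors cancel. At $r=0$ it equals $\Lambda(\tau_{ijkl})$, where
$$\tau_{ijkl}=(\rho_{ij},\rho_{jk},\rho_{kl};\,a_{jkl},a_{ikl},a_{ijl},a_{ijk}).$$
In particular, $D(\tau_{ijkl})$ is defined. Let $b_{ijkl}\in\pi_2K$ be the class of the reverse of $D(\tau_{ijkl})$ followed by $D_{ijkl}$. Put $W(\rho,a)_{ijkl}=W(\tau_{ijkl})$.

### The computation

Lift $\gamma_{ij}$ to a path $\hat\gamma_{ij}$ ending at $\hat s(\rho_{ij})$. Take its starting point as the lift $\hat g_{ij}$. Then $\hat n_{ijk}=\hat\gamma_{ij}\hat\gamma_{jk}\hat\gamma_{ik}^{-1}$ starts at $z_{ijk}$.

Lift $h_{ijk}$ to a homotopy $\hat h_{ijk}$ with fixed endpoints, starting at $\hat\lambda(a_{ijk})\hat F(\rho_{ij},\rho_{jk})$. Then
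$$\hat h^1_{ijk}=\hat n_{ijk}\,\zeta_{ijk},$$
where $\zeta_{ijk}$ is a path in $Z$ from $z_{ijk}^{-1}$ to $1$. The path $z_{ijk}\zeta_{ijk}$ runs from $1$ to $z_{ijk}$, so it determines a continuous lift $t_{ijk}:U_{ijk}\to\tilde Z$. Thus $c=dt$ represents $\delta(P)$.

Formula (6) with hats lifts $D_{ijkl}$ to a path in $\Omega\hat K$ starting at $\hat\Lambda(\tau_{ijkl})$. At $r=1$ the factors $\hat\gamma$ cancel because $Z$ is central. What remains is the loop
$$\zeta_{jkl}\,\zeta_{ijl}\,\zeta_{ikl}^{-1}\,\zeta_{ijk}^{-1}.$$
Since $z$ is a cocycle, this loop is unchanged if each $\zeta$ is replaced by $z\zeta$. Its class in $\pi_1Z$ is therefore $c_{ijkl}$.

So the loop in $\Omega K$ defining $b_{ijkl}$ lifts to a path from a loop in $Z$ of class $W(\tau_{ijkl})$ to one of class $c_{ijkl}$. This says
$$\partial_2^{\hat K}b_{ijkl}=c_{ijkl}-W(\tau_{ijkl}),$$
which is (2).

The lifted homotopy also shows that $\mu(c_{ijkl})=[\hat\Lambda(\tau_{ijkl})]$. Put $\hat a_{ijk}=[\hat\lambda(a_{ijk})]$. Then (5), read in $\hat K$, gives (3).

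Finally, $\ker\mu=\operatorname{im}\partial_2^{\hat K}$. When this is zero, changing the lift $\hat a$ in (3) changes $c$ by a $\Gamma$-valued coboundary. ∎

## 4. Connected groups

Let $K$ be connected and locally contractible. Take $s=1$ and $F=1$, and define $w_2(P)=[a]$. Equivalently, $w_2(P)$ is represented by $(\tilde g_{ij}\tilde g_{jk}\tilde g_{ik}^{-1})^{-1}$, where the $\tilde g_{ij}$ are lifts to the universal cover $\tilde K$. By (3),
$$\delta(P)=\beta_{[\pi_1\hat K]}\,w_2(P)\qquad\text{if }\partial_2^{\hat K}=0.\tag{7}$$

### Suspensions

The following calculation extends the one for spheres in [NWW, §4].

Let $Y$ be a simplicial complex and $g:Y\to K$ a map. Order the vertices of the suspension $\Sigma Y$ by $-<i<+$. Let $P_g\to\Sigma Y$ have transition functions $g_{i+}=g$, with all others equal to $1$.

Define a cochain map by $(\operatorname{sp}x)_{i_0\dots i_n+}=x_{i_0\dots i_n}$, and zero on the other simplices. It induces the suspension isomorphism and commutes with Bocksteins.

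For local lifts $\hat g_i$ and $\tilde g_i$ of $g$, we have $z_{ij+}=\hat g_j\hat g_i^{-1}$ and $a_{ij+}=\tilde g_i\tilde g_j^{-1}$. The first is the transition cocycle of $g^*\hat K$. The second, summed along an edge loop, gives the class of the image of that loop under $g$. Hence
$$\delta(P_g)=\operatorname{sp}(g^*\mathrm{Ch}(\hat K)),\qquad w_2(P_g)=\operatorname{sp}(g^*\iota),\tag{8}$$
where $\iota\in H^1(K;A)=\operatorname{Hom}(A,A)$ is the identity.

Take $Y=S^n$ and orient $\Sigma Y$ by $\operatorname{sp}$. The lower cone has oriented boundary $(-1)^nY$, and its section equals $\sigma_+g^{-1}$ there. Thus
$$\partial_{n+1}^{P_g}[S^{n+1}]=(-1)^{n+1}[g].\tag{9}$$
In particular, $w_2(P)$ equals $\partial_2^P$ on spheres. The Chern class of a $Z$-bundle is by definition its obstruction to lifting to $\tilde Z$, which is $-w_2$. So $\mathrm{Ch}(\hat K)$ equals $-\partial_2^{\hat K}$ on spheres. These signs agree with [NWW].

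### Proof of Theorem B

We replace $K$ and $BK$ by weakly equivalent complexes when they serve as base spaces.

A map $m$ exists: realize a free resolution $0\to R_1\to R_0\to A\to0$ as the reduced cellular chain complex of $Y_0$, and use that $\pi_1K$ is abelian.

For any abelian group $G$, the universal coefficient theorem gives isomorphisms
$$\operatorname{Ext}(A,G)\cong H^2(Y_0;G),\qquad e\mapsto\beta_e(m^*\iota),$$
and
$$(m^*,\ \text{evaluation}):\ H^2(K;G)\cong H^2(Y_0;G)\oplus\operatorname{Hom}(H_2K,G).\tag{10}$$

We use the homology suspension theorem [Wh, Ch. VIII]. The map $\Sigma K\to BK$ classifying $P_{\rm id}$ is an isomorphism on $H_2$. On $H_3$ it is onto, and its kernel in $H_3(\Sigma K)=H_2K$ is $H_1K\cdot H_1K$.

Thus $Q\cong H_3(BK)$. Since $BK$ is simply connected, $\pi_2K\to Q$ is onto by the Hurewicz theorem. Universal coefficients now give:

> (∗) Evaluation on $P_{\rm id}$ identifies degree-three characteristic classes with coefficients in $G$ with those classes in $H^2(K;G)$ that vanish on $H_1K\cdot H_1K$.

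By (10), there is a unique $\theta\in H^2(K;Q)$ with $m^*\theta=0$ and $\langle\theta,\xi\rangle=-[\xi]$ for all $\xi\in H_2K$. By (∗), there is a unique characteristic class $w_3$ with
$$w_3(P_g)=\operatorname{sp}(g^*\theta).\tag{11}$$
By (9), its value on spheres is the image of $\partial_3^P$ in $Q$.

By (8) and (∗), evaluation of $-\mathrm{Ch}(\hat K)$ defines a homomorphism $\bar\partial:Q\to\Gamma$. Its composite with $\pi_2K\to Q$ is $\partial_2^{\hat K}$. We have
$$\mathrm{Ch}(\hat K)=\bar\partial_*\theta+\beta_e\iota,$$
because both sides have the same image under (10).

By (8) and (11), the asserted formula holds for $P_{\rm id}$. By (∗), it holds for every $P$. The last assertion follows from (7) and (8), applied to $P_m$. ∎

**Computing $w_3$.** Formula (11) computes $w_3$ for every bundle. Restriction to the 3-skeleton is injective on $H^3$. The 3-skeleton is the union of regular neighbourhoods of two graphs, its 1-skeleton and its dual 1-skeleton. The bundle is trivial on both pieces. So it is pulled back from $P_g$, where $g$ is the gluing function on their common frontier.

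**The datum $e$ is necessary.** Let $K=SO(3)\times PU(\mathcal H)$, with $\mathcal H$ an infinite-dimensional Hilbert space. Consider the extensions $SO(3)\times U(\mathcal H)$ and $(U(2)\times U(\mathcal H))/\mathbb T$. They have the same $\partial_2^{\hat K}$, which is an isomorphism, and in both cases $\pi_1\hat K\cong\pi_1K$. An $SO(3)$-bundle without a spin$^c$ structure lifts to the first but not to the second.

**Corollary 4.1** ([NWW, Problem 8.2]). *Let $X$ be simply connected, with fundamental class $\iota_X\in H^2(X;\pi_2X)$. Identify $\epsilon\in\operatorname{Ext}(\pi_2X,\Gamma)$ with $\beta_\epsilon\iota_X\in H^3(X;\Gamma)$.*

*(a) If $\partial_2^P=\partial_3^P=0$, so that $\pi_2P$ is an extension of $\pi_2X$ by $\pi_2K$, then $\delta(P)=-(\partial_2^{\hat K})_*[\pi_2P]$.*

*(b) If $\partial_2^{\hat K}=0$, then $\delta(P)=(\partial_2^P)^*[\pi_1\hat K]$.*

So the two formulas proposed in [NWW] hold, but with opposite signs.

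*Proof.* Part (b) follows from (7), since $w_2(P)=(\partial_2^P)_*\iota_X$.

In (a), both sides vanish on $H_3X$, which is generated by spheres. Choose a 2-complex $Y$ realizing a free resolution $R_1\to R_0$ of $\pi_2X$, and a map $\Sigma Y\to X$ inducing an isomorphism on $\pi_2$. By universal coefficients, it suffices to compare the two sides on $\Sigma Y$.

There $P=P_g$ for some $g$. Since $w_2(P)=0$, we may take $g=1$ on the 1-skeleton $Y^{(1)}$. The restrictions of $g$ to the 2-cells then define a map $\phi:R_1\to\pi_2K$. By (8), the cellular cocycle $-\partial_2^{\hat K}\phi$ represents $\delta(P)$.

The constant section $\sigma$ over $\Sigma Y^{(1)}$ gives a lift $R_0\to\pi_2P$ of $R_0\to\pi_2X$. On the boundary of the 3-cell indexed by $r$, write $\sigma=\sigma'f$, where $\sigma'$ is a section over the cell. By (9), $[f^{-1}]=-\phi(r)$. So the lift restricts to $\phi$ on $R_1$. Hence $\phi$ represents $\beta_{[\pi_2P]}\iota_X$, which proves (a). ∎

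## 5. The Taylor class of a Lie group

Let $M$ be a representation of a group $\Pi$. Call a class in $H^3(\Pi;M)$ *effaceable* if it is killed by an injection $M\to E$ of finite-dimensional representations. Hochschild [Ho] studied the analogous notion for Lie algebra kernels.

**Theorem 5.1.** *For every finite-dimensional Lie group $G$, the image of Taylor's class in $H^3(\pi_0G;\pi_1G\otimes\mathbb R)$ is effaceable.*

*Proof.* We may replace $G$ by a subgroup $G'$ of either of the following two kinds.

(i) *An open subgroup of finite index.* Put $M=\pi_1G\otimes\mathbb R$. Suppose that an injection $M\to E'$ kills the restricted class. The adjoint map $M\to\operatorname{Coind}E'$ is injective and has finite-dimensional target. It kills the original class by Shapiro's lemma.

(ii) *A closed subgroup with $G/G'$ connected and simply connected.* Then $\pi_0G'=\pi_0G$, and the class of $G$ is the image of that of $G'$ under $M'=\pi_1G'\otimes\mathbb R\to M$. Suppose that an injection $M'\to E'$ kills the class of $G'$. Its pushout $M\to M\oplus_{M'}E'$ is an injection killing the class of $G$.

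**Step 1: reduction to solvable $\mathfrak g$.** Let $\mathfrak r$ be the radical of $\mathfrak g$. The group $\operatorname{Aut}(\mathfrak g/\mathfrak r)$ has finitely many components, and $G_0$ maps onto its identity component $S$. By (i), assume that $G$ maps to $S$.

Let $T$ be a maximal torus of a maximal compact subgroup $C\subset S$, and let $G'$ be the preimage of $T$. Then $G/G'=S/T\simeq C/T$ is connected and simply connected. The Lie algebra of $G'$ is solvable. Apply (ii).

**Step 2: reduction to nilpotent $\mathfrak g$.** Let $\mathfrak g$ be solvable, let $\mathfrak h$ be a Cartan subalgebra, and let $G'$ be its normalizer in $G$. The Lie algebra of $G'$ is $\mathfrak h$, which is nilpotent.

Any two Cartan subalgebras of a real solvable Lie algebra are conjugate by some $e^{\operatorname{ad}\xi}$ with $\xi\in[\mathfrak g,\mathfrak g]$ [Bo, Ch. VII, §3, Theorem 3]. So the simply connected nilpotent group $N$ with Lie algebra $[\mathfrak g,\mathfrak g]$ acts transitively on $G/G'$.

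The stabilizer of $\mathfrak h$ in $N$ is connected. Indeed, $\operatorname{ad}\xi$ is nilpotent on $\mathfrak g$ for $\xi\in[\mathfrak g,\mathfrak g]$. If $e^{\operatorname{ad}\xi}$ preserves $\mathfrak h$, then so do its logarithm and all $e^{t\operatorname{ad}\xi}$. Hence $G/G'$ is connected and simply connected. Apply (ii).

**Step 3: nilpotent $\mathfrak g$.** Identify the universal cover $H$ of $G_0$ with $\mathfrak g$, carrying the polynomial Baker–Campbell–Hausdorff product. Its centre is the centre $\mathfrak z$ of $\mathfrak g$. The group $\pi_1G$ is discrete in $\mathfrak z$, so $\pi_1G\otimes\mathbb R\to\mathfrak z$ is injective. It therefore suffices to efface the class with coefficients in $\mathfrak z$.

In the real algebraic group $\mathbf A=\operatorname{Aut}(\mathfrak g)$, the subgroup $\mathbf I=\exp(\operatorname{ad}\mathfrak g)$ is algebraic, unipotent and normal. The quotient $\mathbf O=\mathbf A/\mathbf I$ is an affine algebraic group, and it acts on $\mathfrak z$.

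The projection has a regular section $\sigma:\mathbf O\to\mathbf A$ defined over $\mathbb R$. Indeed, $\mathbf I$ is an iterated extension of additive groups, and torsors under such a group over an affine scheme are trivial.

Using the logarithm and a linear section of $\mathfrak g\to\operatorname{ad}\mathfrak g$, choose a regular map $F':\mathbf O^2\to H$ with
$$\operatorname{Ad}F'(x,y)=\sigma(x)\sigma(y)\sigma(xy)^{-1}.$$
Then
$$\omega(x,y,w)=\sigma(x)\big(F'(y,w)\big)\,F'(x,yw)\,F'(xy,w)^{-1}F'(x,y)^{-1}$$
is the Eilenberg–Mac Lane obstruction cocycle [EM] on $\mathbf O(\mathbb R)$, with values in $\mathfrak z$. It is a regular map.

The adjoint action induces a homomorphism $o:\pi_0G\to\mathbf O(\mathbb R)$. Since $\operatorname{Ad}G_0=\mathbf I(\mathbb R)$, we can choose $s$ in (4) with $\operatorname{Ad}s(x)=\sigma(o(x))$. Regard $F(x,y)$ as an element of $H$. It has the same adjoint action as $F'(o(x),o(y))$, so the two differ by a $\mathfrak z$-valued cochain. Thus $[\kappa]=o^*[\omega]$ with coefficients in $\mathfrak z$.

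It remains to efface $\omega$. Let $\mathcal E$ be the space of regular maps $\mathbf O(\mathbb R)\to\mathfrak z$, with the action $(x\varphi)(q)=\varphi(qx)$. Embed $\mathfrak z$ equivariantly in $\mathcal E$ by $\xi\mapsto(q\mapsto q\xi)$. Put $f(x,y)(q)=\omega(q,x,y)$. The cocycle identity gives
$$(df)(x,y,w)(q)=\omega(qx,y,w)-\omega(q,xy,w)+\omega(q,x,yw)-\omega(q,x,y)=q\,\omega(x,y,w).$$
So $\omega=df$ in $\mathcal E$.

Because $\omega\in\mathbb R[\mathbf O]^{\otimes3}\otimes\mathfrak z$, the values of $f$ span a finite-dimensional space. The translation action on $\mathcal E$ is locally finite. Hence these values and $\mathfrak z$ lie in a finite-dimensional subrepresentation, which effaces $\omega$. ∎

## 6. Proof of Theorem C

### Necessity

**Lemma 6.1.** *Let $K$ be a finite-dimensional Lie group and $Z=\mathbb T$. Then $\delta(P)=\beta\nu$ for some representation $E$ of $\pi_1X$, some fixed vector $\ell\ne0$, and some $\nu\in H^2(X;E/\mathbb Z\ell)$ with discrete period group. If $[\pi_1\hat K]=0$ in $\operatorname{Ext}_{\mathbb Z}(A,\mathbb Z)$, the period group is also torsion-free.*

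*Proof.* Put $\hat A=\pi_1\hat K$, a finitely generated abelian group. Since $\pi_2K=0$, the map $\mu:\mathbb Z\to\hat A$ is injective.

Theorem 5.1 gives a representation $E$ of $\Pi$, an equivariant map $\psi:\hat A\to E$ that is injective on $\hat A\otimes\mathbb R$, and a cochain $f\in C^2(\Pi;E)$ with $df=\psi\hat\kappa$. Then $L=\psi(\hat A)$ is discrete, and $\ell=\psi\mu(1)$ is fixed and nonzero.

Set $n=\rho^*f+\psi\hat a$. By (3), $dn=c\,\ell$ for a cocycle $c$ representing $\delta(P)$. So $n$ defines a class $\nu\in H^2(X;E/\mathbb Z\ell)$ with $\beta\nu=\delta(P)$.

Modulo $L$, the cochain $f$ is a group cocycle and $n\equiv\rho^*f$. Classes pulled back from group cohomology vanish on 2-spheres. Hence $\nu(\pi_2X)\subset L/\mathbb Z\ell$, which is discrete. If the extension $\hat A$ splits, then $L/\mathbb Z\ell\cong A/\text{torsion}$. ∎

**Proof of (a).** An extension of representations $0\to\mathbb R\ell\to E\to V\to0$ corresponds to a class $u\in H^1(X;V^*)$, and every such class occurs. The connecting map $H^2(X;V)\to H^3(X;\mathbb R)$ is $v\mapsto u\cup v$. The long exact sequences therefore give
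$$c_{\mathbb R}\in u\cup H^2(X;V)\iff c\,\ell=0\text{ in }H^3(X;E)\iff c\in\beta H^2(X;E/\mathbb Z\ell).\tag{12}$$
Now apply Lemma 6.1. ∎

**Necessity in (c).** Let $c=\delta(P)$. As in Step 1, let $S$ be the identity component of $\operatorname{Aut}(\mathfrak k/\mathfrak r)$. Its preimage $K'\subset K$ has finite index. Over a component $X'$ of $P/K'$, the bundle reduces to $K'$. So we may assume that $K$ maps onto $S$, by a homomorphism $\phi$.

The kernel of $\phi_*:A\to\pi_1S$ is the fundamental group of the radical of $K_0$. It is free abelian, because a connected solvable Lie group is homotopy equivalent to a torus. Hence
$$\operatorname{Ext}(\pi_1S,\mathbb Z)\to\operatorname{Ext}(A,\mathbb Z)$$
is onto.

Every class in $\operatorname{Ext}(\pi_1S,\mathbb Z)$ is the pullback of $\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z$ along a character $\chi:\pi_1S\to\mathbb Q/\mathbb Z$. This pullback equals $[\pi_1\hat S]$ for the extension
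$$\hat S=(\tilde S\times\mathbb T)/\{(d,\chi(d)):d\in\pi_1S\}.$$
Since $\pi_1S$ is finitely generated, $\chi$ has finite order. So $\hat S$ has finite order under Baer sum.

Choose $\chi$ with $\phi^*[\pi_1\hat S]=[\pi_1\hat K]$, and form the Baer difference $\hat K-\phi^*\hat S$. Its extension of fundamental groups splits, and its obstruction class differs from $c$ by torsion. Lemma 6.1 applied to it gives the required $\nu$. ∎

### Sufficiency

**Lemma 6.2.** *If $\nu\in H^2(X;E/\mathbb Z\ell)$ has a discrete torsion-free period group, then $\beta\nu\in\mathcal L(X)$.*

*Proof.* Let $\pi=\pi_1X$, and let $\rho$ be a transition cocycle of the universal cover. Let $L\subset E$ be the preimage of $\nu(\pi_2X)$. It is discrete and $\pi$-invariant. Also $L\cap\mathbb R\ell=\mathbb Z\ell$, since a discrete torsion-free subgroup of a circle is trivial.

Hopf's exact sequence with local coefficients reads
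$$0\to H^2(\pi;E/L)\to H^2(X;E/L)\to\operatorname{Hom}_\pi(\pi_2X,E/L).$$
It shows that $\nu\equiv[\rho^*f]$ modulo $L$, for a normalized cocycle $f:\pi^2\to E/L$.

Define the Lie group $\hat K=(E/L)\times\pi$, with product
$$(\xi,x)(\eta,y)=(\xi+x\eta+f(x,y),\,xy).$$
It contains the central circle $\mathbb T=\mathbb R\ell/\mathbb Z\ell$. Put $K=\hat K/\mathbb T$.

Choose $n\in C^2(X;E)$ representing $\nu$. After adding a coboundary, we have $n\equiv\rho^*f$ modulo $L$. Write $dn=c\,\ell$, so that $[c]=\beta\nu$.

The Čech complex of continuous sections of a vector bundle is exact in positive degrees, by partitions of unity. So there are continuous $t_{ijk}:U_{ijk}\to\mathbb R$ with $dt=c$. For the same reason, there are continuous $\xi_{ij}:U_{ij}\to E$ with $d\xi=t\ell-n$.

The functions $\hat g_{ij}=(\xi_{ij},\rho_{ij})$ satisfy
$$\hat g_{ij}\hat g_{jk}=\big(\xi_{ik}+t_{ijk}\ell-n_{ijk}+f(\rho_{ij},\rho_{jk}),\ \rho_{ik}\big)=(t_{ijk}\ell,1)\,\hat g_{ik}.$$
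Their images in $K$ therefore define a bundle $P$ with $\delta(P)=[dt]=\beta\nu$. ∎

**Lemma 6.3.** *If $p:X'\to X$ is a finite cover and $p^*c\in\mathcal L(X')$, then $c\in\mathcal L(X)$.*

*Proof.* We adapt the familiar direct image argument for twisted vector bundles. Represent $c$ by a cocycle $z_{ijk}:U_{ijk}\to\mathbb T$. Let $p^*c=\delta(P')$ for an extension $\hat K$ of $K$.

The star cover of $X'$ computes cohomology with coefficients in $\underline{\mathbb T}$. So we can choose the lifted transition functions of $P'$ to satisfy
$$\hat g_{i'j'}\hat g_{j'k'}=z_{ijk}\,\hat g_{i'k'}$$
for each simplex $i'j'k'$ over $ijk$.

Number the $d$ vertices over each vertex of $X$. Let $M_{ij}$ be the monomial $d\times d$ matrix whose entries are the $\hat g_{i'j'}$, for the edges $i'j'$ over $ij$. It takes values in the Lie group $\hat K^d\rtimes\mathfrak S_d$, and
$$M_{ij}M_{jk}=z_{ijk}M_{ik}.$$
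Dividing by the central circle of scalar matrices gives a bundle with obstruction $c$. ∎

Now suppose the conditions in (c) hold. Lemma 6.2 gives $\beta\nu\in\mathcal L(X')$. Serre's theorem gives $p^*c-\beta\nu\in\mathcal L(X')$; this is the only use of the finiteness of $X$. Since $\mathcal L(X')$ is a subgroup, it contains $p^*c$. Lemma 6.3 then gives $c\in\mathcal L(X)$, which proves (c).

If $\pi_2X=0$, the period condition is vacuous. So (b) follows from (c) and (12). ∎

### Proof of Corollary D

(a) All twisted products vanish, so $\mathcal L(X)$ consists of torsion classes. Serre's theorem gives equality.

For a lattice $\Delta$ in $SL_3(\mathbb C)$, Margulis proved that $H^1(\Delta;V)=0$ for every finite-dimensional real representation $V$ [Ma, Ch. IX]. The manifold $X$ is closed and aspherical. The Cartan 3-form of $\mathfrak{su}(3)$, transported to the tangent space $i\,\mathfrak{su}(3)$, gives a nonzero parallel form on $X$. This form is harmonic, so $H^3(X;\mathbb R)\ne0$.

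(b) If $\pi_1X$ is finite, apply (a); this case is already in [Ro].

If $\pi_1X$ is infinite, geometrization and Agol's theorem give a finite cover $p:X'\to X$ with $b_1(X')>0$; see [Ag, AFW]. Let $c\in H^3(X;\mathbb Z)$. By Poincaré duality, $p^*c=u\cup v$ for some $u\in H^1(X';\mathbb Z)$ and $v\in H^2(X';\mathbb Z)$.

Let $\pi_1X'$ act on $E=\mathbb R^2$ by $x(\xi,\eta)=(\xi+u(x)\eta,\eta)$, and put $\ell=(1,0)$. Let $\nu$ be the image of $v$ under $\mathbb Z=\mathbb Z^2/\mathbb Z\ell\subset E/\mathbb Z\ell$. Its period group is discrete and torsion-free, and $\beta\nu=u\cup v$. Theorem C(c) gives $c\in\mathcal L(X)$. ∎
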